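\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\ssl}{sl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{prm}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Multilinear images on $3\times 3$ matrices]
{Images of multilinear polynomials on $3\times 3$ matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanel-Belov, Malev and Rowen sorted the images of multilinear polynomials
on $3\times3$ matrices over an algebraically closed field into six types.
We give a short proof of this classification in every characteristic, by
evaluating the polynomial on a division algebra whose center has no
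quadratic extension. In two cases we leave undecided whether $I+e_{12}$ is
a value. The printed statement of their theorem implies that it is, but
their proof does not establish this either.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field and
$p=\sum_{\sigma\in S_m}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)}$ is a
multilinear polynomial over $K$. This note concerns the case $n=3$ of a
conjecture of L'vov and Kaplansky.

\begin{conjecture}\label{LK}
The set $\Image p$ of values of $p$ on $M_n(K)$ equals $\{0\}$, the space
$K$ of scalar matrices, the space $\ssl_n(K)$ of traceless matrices, or
$M_n(K)$.
\end{conjecture}

The conjecture holds for $n=2$ (\cite{BMR1}; see also \cite{M}). Over
$\mathbb C$ it holds for $m=3$ \cite{DK,V1}, and when $n$ is large compared
with $m$ \cite{V2}. See \cite{BMRY} for a survey. For $n=3$ it is open, and
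the main general result is the classification of Kanel-Belov, Malev and
Rowen \cite[Theorem~2]{BMR2}.

Write the characteristic polynomial of a $3\times3$ matrix $a$ as
$$t^3-\omega_1(a)t^2+\omega_2(a)t-\omega_3(a).$$
The set $V_3$ of \emph{$3$-scalar} matrices is defined by
$\omega_1=\omega_2=0$. When $\Char K\ne3$, its members are the matrices with
eigenvalues $\beta,\beta\varepsilon,\beta\varepsilon^2$, where $\varepsilon$
is a primitive cube root of $1$, and the set of sums $K+V_3$ is defined by
$\omega_1^2=3\omega_2$. Let $T$ consist of the nonzero scalar multiples of
conjugates of $I+e_{12}$. We prove the classification in the following form.

\begin{theorem}\label{main}
The image of $p$ on $M_3(K)$ is one of these sets:
\begin{itemize}
\item[(i)] $\{0\}$;
\item[(ii)] $K$;
\item[(iii)] $\ssl_3(K)$, possibly without the nonzero diagonalizable
matrices of discriminant $0$ when $\Char K\neq3$, and possibly without $T$
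when $\Char K=3$;
\item[(iv)] a Zariski dense subset of $M_3(K)$;
\item[(v)] $V_3$;
\item[(vi)] $K+V_3$, possibly without $T$.
\end{itemize}
Cases {\rm(v)} and {\rm(vi)} do not occur in characteristic $3$.
\end{theorem}

The printed statement of \cite[Theorem~2]{BMR2} does not carry the two
exceptions for $T$. We have not been able to remove them, and to that extent
Theorem~\ref{main} falls short of that statement. They are not removed by
the proof in \cite{BMR2} either. In characteristic $3$ the point is
expressly left open in \cite[Remark~8]{BMR2}. In case (vi), the values
supplied by \cite[Remark~5 and Lemma~9]{BMR2} are diagonalizable or
nilpotent, while those of \cite[Theorem~7]{BMR2} lie on a generic pencil,
which misses $T$ by the proof of Proposition~\ref{cyclic} below. Thus
Theorem~\ref{main} covers all of the classification that is proved in
\cite{BMR2}. It also gives the scalar matrices in case (iii) in
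characteristic $3$, which were left open there.

Several ingredients come from earlier work. The cyclic shift of matrix
units, and the idea of studying a noncommutative pencil of values inside a
division algebra, are from \cite{BMR2,BMR3}. Lemma~\ref{units} is
\cite[Lemma~4]{BMR1}. Lemma~\ref{plane} and its proof are from \cite{M}
(see also \cite{BMRY}). The reduction of density to the independence of the
$\omega_k$ is standard, cf.~\cite[Proposition~5.2]{Sp}. We include proofs of
all that we use from these papers.

The simplification comes from two observations. First, the center of the
division algebra may be taken quadratically closed, so that equations in
$\omega_1$ and $\omega_2$ along a pencil can be solved without leaving the
algebra. Second, a nonzero commutator in a division algebra is invertible,
and this forces every nonzero member of the pencil to be determined up to
similarity by its characteristic polynomial. As a result we need no
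invariant theory, no classification of semi-homogeneous polynomials, no
analysis of the roots of the discriminant, and no computation of
differentials or of dimensions of images.

\section{Images of polynomials}

A \emph{plane} is a two-dimensional linear subspace. For a $K$-algebra $R$
we write $p(R)$ for the set of values of $p$ on $R$.

\begin{rem}\label{basic}
The set $p(R)$ is closed under conjugation and under multiplication by
scalars. If $L\supseteq K$ is a field and $a\in M_n(K)$ lies in $p(M_n(L))$,
then $a\in\Image p$. Indeed, by the Nullstellensatz, a system of polynomial
equations over $K$ that is solvable in $L$ is solvable in $K$.
\end{rem}

\begin{lemma}\label{units}
A value of $p$ at matrix units is diagonal or is a multiple of some
$e_{ij}$ with $i\ne j$.
\end{lemma}

\begin{proof}
Grade $M_n(K)$ by $\mathbb Z^n$, giving $e_{ij}$ the degree $v_i-v_j$, where
$v_1,\dots,v_n$ is the standard basis. The value is homogeneous, since all
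monomials of $p$ contribute in the same degree.
\end{proof}

\begin{lemma}\label{plane}
If a multilinear map $f\colon U_1\times\dots\times U_m\to W$ takes two
linearly independent values, then its image contains a plane.
\end{lemma}

\begin{proof}
Choose tuples $x,y$ with independent values that differ in as few positions
as possible, say in the first $k$. Let $z\ne x,y$ be a tuple with
$z_i\in\{x_i,y_i\}$ for all $i$. By minimality $f(z)$ is a multiple both of
$f(x)$ and of $f(y)$, so $f(z)=0$. Hence
\[f(sx_1+ty_1,\,x_2+y_2,\dots,x_k+y_k,\,x_{k+1},\dots,x_m)=sf(x)+tf(y).
\qedhere\]
\end{proof}

\subsection{The case $n=3$}

For the rest of this section, $n=3$ and \emph{$p$ has a nonscalar value}.
We write $\omega_k(p)$ for the polynomial function
$\omega_k(p(x_1,\dots,x_m))$.

Read indices modulo $3$, and let $A_r$ be the span of the three units
$e_{i,i+r}$. Then $A_rA_s\subseteq A_{r+s}$, and $A_0$ is the space of
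diagonal matrices. The automorphism $\chi\colon e_{ij}\mapsto e_{i+1,j+1}$
has order $3$ and preserves each $A_r$. The only diagonal matrices that it
fixes are the scalars.

\begin{lemma}\label{shift}
Let $w\in A_r$ be a value of $p$ at matrix units. If $\chi(w)\notin Kw$,
then $\Image p$ contains a plane lying in $A_r$.
\end{lemma}

\begin{proof}
Let $w=p(E_1,\dots,E_m)$ with $E_i\in A_{r_i}$. The restriction of $p$ to
$A_{r_1}\times\dots\times A_{r_m}$ takes its values in $A_r$, and these
include $w$ and $\chi(w)$. Apply Lemma~\ref{plane}.
\end{proof}

\begin{lemma}\label{nilp}
Every nilpotent matrix lies in $\Image p$. If $\Char K=3$, then $\Image p$
also contains a plane of diagonal matrices.
\end{lemma}

\begin{proof}
Conjugating a nonscalar value gives a nondiagonal one. By multilinearity,
some value at matrix units is nondiagonal. By Lemma~\ref{units}, after
permuting the indices it is a nonzero multiple of $e_{12}$. So $\Image p$
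contains $e_{12}$ and, by Lemma~\ref{shift}, a plane
$$\{ue_{12}+ve_{23}+we_{31}:\ \alpha u+\beta v+\gamma w=0\}.$$
This plane has a member with exactly two nonzero entries. If two of the
coefficients, say $\alpha$ and $\beta$, are nonzero, take
$(u,v,w)=(\beta,-\alpha,0)$; if only one is, say $\alpha$, take $(0,1,1)$.
Such a matrix is nilpotent of rank $2$. Thus both nonzero nilpotent
similarity classes occur.

In particular $e_{11}-e_{13}+e_{31}-e_{33}$ is a value. Its first two
diagonal entries differ, so the same is true of some value $d$ at matrix
units, and $d$ is diagonal by Lemma~\ref{units}. In characteristic $3$ the
only eigenvalue of $\chi$ is $1$. As $d$ is not scalar, $\chi(d)\notin Kd$,
and Lemma~\ref{shift} applies.
\end{proof}

\begin{lemma}\label{quadric}
Suppose that $q=\omega_2-\gamma\omega_1^2$ vanishes on $\Image p$, where
$\gamma\in K$. Then $\Char K\ne3$. If moreover $\omega_1(p)\ne0$, then
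$I\in\Image p$ and $\gamma=\frac13$.
\end{lemma}

\begin{proof}
Suppose that $\Pi\subseteq\Image p$ is a plane of diagonal matrices. Take
any nonzero $c\in\Pi$ of trace $0$. Then
$q(c+d)=q(c)+q(d)-\tr(cd)$ for $d\in A_0$, so
$$\Pi=\{d\in A_0:\ \tr(cd)=0\}.$$
In particular $I\in\Pi$. In characteristic $3$ we could now take $c=I$ and
obtain $\diag\{1,-1,0\}\in\Pi$, although $q=-1$ at this matrix. Hence
$\Char K\ne3$, by Lemma~\ref{nilp}.

If $\omega_1(p)\neq0$, then some value $d$ at matrix units has nonzero
trace, and so is diagonal. If $\chi(d)\in Kd$, comparing traces gives
$\chi(d)=d$, so $d$ is scalar. Otherwise Lemma~\ref{shift} provides a plane
$\Pi$ as above. Either way $I\in\Image p$, and $0=q(I)=3-9\gamma$.
\end{proof}

The remaining values of $p$ will be found with the help of a division
algebra.

\begin{lemma}\label{division}
There is a division algebra $D$ of dimension $9$ over its center $F$, such
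that $F\supseteq K$ and $F$ has no quadratic extension.
\end{lemma}

\begin{proof}
Let $\sigma$ permute the variables of $L=K(t_1,t_2,t_3)$ cyclically.
Hilbert's ring of twisted Laurent series $D_0=L((z;\sigma))$ is a division
algebra of dimension $9$ over its center $F_0=L^\sigma((z^3))$
\cite[\S14]{L}. By Zorn's lemma there is a field $F$ with
$F_0\subseteq F\subseteq\overline{F_0}$, maximal such that
$D=D_0\otimes_{F_0}F$ is a division algebra. If $[F':F]=2$, then
$D\otimes_FF'\cong M_3(F')$, by maximality and Wedderburn's theorem. So
$(F')^3$ is a vector space over $D$. This is absurd, as its dimension over
$F$ is $6$.
\end{proof}

\begin{rem}\label{facts}
Fix such a $D$, and identify $D\otimes_F\overline F$ with
$M_3(\overline F)$. The nonzero elements of $D$ are then invertible
matrices. For $a\in D$ the $\omega_k(a)$ lie in $F$, being up to sign the
coefficients of the reduced characteristic polynomial \cite[\S9a]{R}. Since
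$F$ is infinite and $D$ spans $M_3(\overline F)$, each $D^l$ is Zariski
dense in $M_3(\overline F)^l$. Thus finitely many nonzero polynomial
functions of matrices can be made simultaneously nonzero by arguments from
$D$. Since $K$ is infinite, a polynomial identity among the $\omega_k(p)$
that holds over $K$ also holds over $\overline F$.
\end{rem}

A $3\times3$ matrix is \emph{cyclic} if its minimal polynomial has degree
$3$. Cyclic matrices with the same characteristic polynomial are similar.
By the Jordan form, a noncyclic matrix is either diagonalizable with a
repeated eigenvalue or similar to some $\lambda I+e_{12}$. In both cases it
is the sum of a scalar and a matrix of rank at most $1$.

\begin{prop}\label{cyclic}
Let $k\in\{1,2\}$, and suppose that $\omega_k(p)\ne0$. For every
$(\alpha,\beta)\ne(0,0)$ in $K^2$ there is a cyclic matrix
$c\in p(M_3(\overline F))$ with $\omega_k(c)=\alpha$ and
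$\omega_3(c)=\beta$.
\end{prop}

\begin{proof}
Choose $x_1,\dots,x_m\in D$ such that $a=p(x_1,\dots,x_m)$ is nonscalar and
$\omega_k(a)\neq0$. The centralizer $C$ of $a$ in $D$ is a proper division
subalgebra, so $\dim_FC\le3$. The image of $z\mapsto[z,a]$ therefore has
dimension at least $6$, and $[z,a]\notin C$ for some $z\in D$. Since
$$[z,a]=\sum_{j=1}^mp(x_1,\dots,[z,x_j],\dots,x_m),$$
some summand $b$ does not commute with $a$. Then $[a,b]$ is invertible.
Moreover $a$ and $b$ differ in only one argument, so $c=sa+tb$ is a value
of $p$ for all $s,t\in\overline F$.

If $c$ is a scalar plus a matrix of rank at most $1$, then
$[c,b]=s[a,b]$ and $[a,c]=t[a,b]$ have rank at most $2$, whence $s=t=0$.
So $c$ is cyclic whenever it is nonzero.

Two plane projective curves always meet, so the equations
$$\omega_k(sa+tb)=\alpha u^k,\qquad \omega_3(sa+tb)=\beta u^3$$
have a solution $(s:t:u)\in\mathbb P^2(\overline F)$. Suppose that $u=0$.
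Then $(s:t)$ is a root of a nonzero binary form over $F$ of degree at most
$2$, so we may take $s,t\in F$. But then $sa+tb$ is a nonzero element of
$D$ of determinant $0$, which is impossible. Hence we may take $u=1$. The
resulting $c$ is nonzero because $(\alpha,\beta)\ne(0,0)$.
\end{proof}

\begin{prop}\label{dense}
If $\omega_1(p)\ne0$ and the rational function $\omega_2(p)/\omega_1(p)^2$
is not constant, then $\Image p$ is dense in $M_3(K)$.
\end{prop}

\begin{proof}
Suppose not. The diagonalizable matrices are dense, so the closure of
$\Image p$ does not contain $A_0$. Hence some nonzero polynomial
$g(\lambda_1,\lambda_2,\lambda_3)$ vanishes on $A_0\cap\Image p$. As this set
is a cone, we may take $g$ homogeneous. The product of the discriminant and
the six permuted copies of $g$ is symmetric, and it vanishes at the
eigenvalues of every value of $p$. Write it as
$\Phi(\omega_1,\omega_2,\omega_3)$. By homogeneity $\Phi(1,y,z)\ne0$, so we
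can choose $\gamma\in K$ with $3\gamma\ne1$ and $\Phi(1,\gamma,z)\ne0$ in
$K[z]$.

The function $\omega_2(p)/\omega_1(p)^2$ depends on at least one argument.
By Remark~\ref{facts} there are $a,b\in p(D)$, differing only in that
argument, at which $\omega_2/\omega_1^2$ is defined and takes different
values. Rescale them to have trace $1$. Then $\omega_2((1-t)a+tb)$ is a
nonconstant polynomial in $F[t]$ of degree at most $2$, so it takes the
value $\gamma$ at some $t\in F$. This gives $c\in p(D)$ with
$\omega_1(c)=1$ and $\omega_2(c)=\gamma$.

Now $\Phi(1,\gamma,\omega_3(c))=0$ forces $\omega_3(c)\in K$. By the
Cayley--Hamilton theorem, $(c-\lambda_1)(c-\lambda_2)(c-\lambda_3)=0$ with
all $\lambda_i\in K$. As $D$ has no zero divisors, $c$ is a scalar
$\lambda$. Then $3\lambda=1$ and $3\gamma=9\lambda^2=1$, contrary to the
choice of $\gamma$.
\end{proof}

\section{Proof of the main theorem}

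\begin{proof}[Proof of Theorem~\ref{main}]
If all values of $p$ are scalar, we have (i) or (ii). Otherwise $\Image p$
contains all nilpotent matrices, by Lemma~\ref{nilp}, and there are four
cases.

\smallskip
CASE I. $\omega_1(p)=\omega_2(p)=0$. Then $\Image p\subseteq V_3$, and
$\Char K\ne3$ by Lemma~\ref{quadric}. The set $p(D)$ has a nonzero, hence
invertible, element, so $\omega_3(p)\ne0$ and $\Image p$ contains a
non-nilpotent matrix. Every non-nilpotent member of $V_3$ is similar to a
nonzero multiple of $\diag\{1,\varepsilon,\varepsilon^2\}$. This gives (v).

\smallskip
CASE II. $\omega_1(p)=0$ and $\omega_2(p)\ne0$. Let $a\in\ssl_3(K)$ be cyclic
and not nilpotent. Proposition~\ref{cyclic} with $k=2$ gives a cyclic value
of $p$ over $\overline F$ with the same characteristic polynomial as $a$.
This value is similar to $a$, so $a\in\Image p$ by Remark~\ref{basic}.

It remains to consider the traceless matrices that are neither cyclic nor
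nilpotent. If $\Char K\ne3$, they are the nonzero diagonalizable ones of
discriminant $0$. If $\Char K=3$, they are the members of $T$ and the
nonzero scalars. The latter are values, because the diagonal plane of
Lemma~\ref{nilp} must be $A_0\cap\ssl_3(K)$. This gives (iii).

\smallskip
CASE III. $\omega_1(p)\ne0$ and $\omega_2(p)/\omega_1(p)^2$ is constant. By
Lemma~\ref{quadric}, $\Char K\ne3$ and $K\subseteq\Image p\subseteq K+V_3$.
On $K+V_3$ the characteristic polynomial is determined by $\omega_1$ and
$\omega_3$, which vanish together only at nilpotent matrices. As in
Case~II, Proposition~\ref{cyclic} with $k=1$ shows that all cyclic members
of $K+V_3$ are values. The eigenvalues $\alpha+\beta$,
$\alpha+\beta\varepsilon$, $\alpha+\beta\varepsilon^2$ are distinct unless
$\beta=0$, so a noncyclic member is scalar, nilpotent, or in $T$. This
gives (vi).

\smallskip
CASE IV. $\omega_1(p)\ne0$ and $\omega_2(p)/\omega_1(p)^2$ is not constant.
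Proposition~\ref{dense} gives (iv).
\end{proof}

\section{Open problems}

\begin{prm}\label{transvection}
Suppose that $p$ has a nonscalar value on $M_3(K)$ and that $I\in\Image p$.
Must $I+e_{12}$ belong to $\Image p$?
\end{prm}

Conjecture~\ref{LK} predicts a positive answer, which would remove both
exceptions for $T$ from Theorem~\ref{main}.

\begin{prm}[{\cite[Problems 1 and 2]{BMR2}}]
Can case {\rm(v)} or case {\rm(vi)} of Theorem~\ref{main} occur?
\end{prm}

\end{document}
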